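# A characterisation of the must-preorder for quantum processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The must-preorder of De Nicola and Hennessy specifies when one message-passing program can replace another. It has alternative characterisations for synchronous and asynchronous calculi, with or without classical values. For programs that exchange qubits, finding one has been an open problem.

We characterise both standard versions of the preorder for quantum processes. When every computation has to succeed, it is failures-divergences refinement with truth values replaced by subspaces. When least probabilities of success are compared, it is a simulation whose only quantum condition is an inequality in the Löwner order. The second result holds both for unrestricted and for deterministic tests.

Neither characterisation quantifies over quantum inputs, ancillas or measurements. Both hold for all finitely branching quantum transition systems, and they apply to synchronous and asynchronous quantum CCS with value-passing and recursion. They also give decision procedures for recursion-free terms.

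## 1 Introduction

Contextual preorders compare programs through the observers that they satisfy. For message-passing, the standard example is the must-preorder [10]: a program refines another if it is guaranteed to pass every test that the other is guaranteed to pass. This definition ranges over all tests, so a central task of the theory is to find an equivalent relation that inspects only the two programs.

Bernardi, Férée and Lopez [2] have recently done so with a single theorem for synchronous and asynchronous communication, with and without value-passing. They present it as a step towards quantum CCS, for which the study of testing began in [5, 22], and they record the characterisation of the quantum must-preorder as open. Two examples show why qubits cannot be treated as one more kind of value.

**Example 1.** Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli gates, and consider
$$P=c?(q).\textstyle\sum_{k=1}^3\sigma_k(q).d!(q),\qquad Q=c?(q).d!(q).$$
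For every unit vector $\psi$, the vectors $\sigma_k\psi$ span $\mathbb C^2$. So whichever state we send, and however we measure the answer, every outcome possible for $Q$ is possible for $P$. Yet $Q$ does not refine $P$. A test can send half of a Bell pair and then check that the pair has become orthogonal to its original state. The process $P$ always passes this test, and $Q$ always fails it. ∎

**Example 2** (after [4]). Let $S$ toss a fair coin and send $|0\rangle$ or $|1\rangle$ accordingly, and let $S'$ do the same with $|+\rangle$ and $|-\rangle$. No measurement distinguishes the two sources.

Now take a test that receives the qubit, nondeterministically chooses a bit $b$, measures in the computational basis, and succeeds on outcome $b$. Its least probability of success is $0$ with $S$ and $1/2$ with $S'$, because the scheduler may use the coin to resolve the choice. The preorder thus depends on whether tests may be nondeterministic. ∎

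We therefore ask: *can the must-preorder of quantum processes be characterised without quantifying over what a test does to its qubits, for deterministic as well as nondeterministic tests?*

**Main contribution.** Theorem 9 shows that it can. We run each process on one canonical input: whenever it asks for qubits, it receives half of a maximally entangled state. We keep the other half, together with all outputs, in a register.

1. The *sure* must-preorder, which requires success in every maximal computation as in [2, 10], is an inclusion between subspaces of this register, indexed by traces and refusals.
2. The *quantitative* must-preorder, which compares least probabilities of success as in [12, 13], is a simulation that compares states of the register in the Löwner order. One proof covers unrestricted tests, deterministic tests, and every other class defined by the choices that a test may offer.

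The processes may have infinitely many states, unbounded memory and divergent computations.

**Technical challenges.** First, divergence depends on the quantum state, so it is no longer a property of traces. A test can avoid it by filtering a qubit before sending it, but cannot filter a qubit before receiving it. The characterisation has to reflect this asymmetry.

Second, a separating test must realise an arbitrary linear functional on all the messages of a trace. It must do so one message at a time, without ever triggering a divergence.

Third, in the quantitative case one behaviour of the specification must satisfy a continuum of constraints at once. We obtain it by convex separation on the compact set of schedulers.

### 1.1 Further contributions and paper outline

Section 2 defines quantum transition systems and the preorders. Section 3 states the main theorem, and deduces that deterministic tests order deterministic processes as quantum combs. Section 4 applies the theorem to synchronous and asynchronous quantum CCS, and gives decidability and undecidability results. Sections 5 and 6 prove soundness and completeness. Section 7 discusses related work and the limits of the results.

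## 2 Preliminaries

A *space* is a tensor product of finitely many qubits, possibly none, with its computational basis. Reorderings of qubits are left implicit. A map on some of the qubits is extended by the identity on the others.

The Löwner order $A\le B$ means that $B-A$ is positive semidefinite. Equivalently, $\mathrm{tr}(EA)\le \mathrm{tr}(EB)$ for every *effect* $E$, that is, every $E$ with $0\le E\le 1$. The support $\mathrm{supp}\,A$ of a positive operator is its range.

Completely positive (CP) maps are allowed to increase the trace. We identify a linear map $L$ with the CP map $\rho\mapsto L\rho L^\dagger$. We write $\ker\Phi$ for the common kernel of the Kraus operators of $\Phi$. For positive $\rho$, we have $\Phi(\rho)=0$ exactly when $\mathrm{supp}\,\rho\subseteq\ker\Phi$. An *instrument* is a finite family $(\Phi_k)_k$ of CP maps on one space, possibly with different codomains, such that $\sum_k\mathrm{tr}\,\Phi_k(\rho)=\mathrm{tr}\,\rho$.

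Fix countable sets of channels and of classical values. A message on channel $c$ consists of a value and of qubits forming a space $M_c$. The *actions* are the inputs $c?v$ and the outputs $c!v$. For an action $a$ on $c$ we let $M_a=M_c$, and for a trace $s=a_1\cdots a_n$ we let $M_s=M_{a_1}\otimes\dots\otimes M_{a_n}$. We omit values in examples.

**Definition 3.** In a *quantum labelled transition system* (qLTS), each state $p$ has a space $H_p$, its *memory*, and a list of *guards* of three kinds:

- a *silent* guard $(\Phi_k,p_k)_k$, where $(\Phi_k)_k$ is an instrument and $\Phi_k$ goes from $H_p$ to $H_{p_k}$;
- an *output* guard $c!v.p'$, where $H_p=M_c\otimes H_{p'}$;
- an *input* guard $c?.(p_v)_v$, with one successor for each value $v$, where $H_{p_v}=H_p\otimes M_c$.

Each state has finitely many silent and output guards, and finitely many input guards on each channel. A state is *stable* if it has no silent guard.

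A *configuration with register $R$* is a pair $x=(p,\rho)$, where $\rho$ is a positive operator on $R\otimes H_p$. The register holds the qubits of the environment. We write $\lfloor x\rfloor=\mathrm{tr}_{H_p}\rho$ for the *marginal* of $x$, and $\mathrm{tr}\,x$ for $\mathrm{tr}\,\rho$. Scalars and CP maps on the register act on $x$ through $\rho$. A *process* is a configuration of trace one.

A *test* is a state of a qLTS in which every state has finitely many guards and may also have a success guard $\omega$. States with $\omega$ are *good*. We write $\checkmark$ for a state whose only guard is $\omega$, and $\mathbf 0$ for a state without guards. A test is *finite* if its paths have bounded length and each of its input guards has the same successor for all but finitely many values.

A *menu* is a finite list of *shapes* $\tau$, $c!v$ and $c?$. The menu of a test state lists the shapes of its guards, where silent guards and $\omega$ have shape $\tau$. A *class* $\mathcal M$ is a set of menus that contains the empty menu and $(\tau)$. An *$\mathcal M$-test* is a test all of whose states have menus in $\mathcal M$. The class $\mathsf{all}$ contains every menu. The class $\mathsf{det}$ of *deterministic* menus contains $(\tau)$, the menus $(c!v)$, and the lists of inputs on pairwise distinct channels.

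A *system* is a pair $(t,x)$ in which the register of $x=(p,\rho)$ is $H_t$. It has finitely many *moves*, of four kinds:

- a silent guard of $p$, with successors $(t,(p_k,\Phi_k\rho))$;
- a silent guard of $t$, with successors $(t_k,\Phi_kx)$;
- an output guard $c!v$ of one side together with an input guard on $c$ of the other, whose only successor is obtained by handing over $v$ and the qubits $M_c$;
- the guard $\omega$ of $t$, which has no successor.

A *computation* is a sequence of systems with nonzero operators, each a successor of the previous one. It is *maximal* if it is infinite or cannot be extended. We write $x\ \mathsf{must}\ t$ if every maximal computation from $(t,x)$ contains a good test state. Otherwise $x$ *fails* $t$.

Given a function $U$ on systems, the value of a move under $U$ is the sum of $U$ over its successors, and the value of $\omega$ is $\mathrm{tr}\,x$. Let $V_0=0$. Let $V_{n+1}(t,x)$ be the least value of a move under $V_n$, or $0$ if there is no move. These functions increase with $n$ and are bounded by $\mathrm{tr}\,x$. Put
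$$V=\sup_n V_n .$$
Since moves are finite in number, $V$ is the least fixed point of this recurrence. A move that attains the minimum under $V$ is *optimal*. Both $V_n$ and $V$ commute with multiplication of $x$ by a nonnegative scalar.

The number $V(t,x)$ is the least probability of performing $\omega$, over the schedulers that see the classical history of the system. An outcome that should be hidden from the scheduler can be kept in the memory, using an instrument with a single outcome.

**Definition 4.** Let $x,y$ be processes with register $R$, and let $t$ range over tests with memory $R$.

- We write $x\sqsubseteq_{\mathsf{sure}}y$ if $x\ \mathsf{must}\ t$ implies $y\ \mathsf{must}\ t$ for every $t$.
- We write $x\sqsubseteq_{\mathcal M}y$ if $V(t,x)\le V(t,y)$ for every $\mathcal M$-test $t$.

Each clause uses the convention of its own literature. Success is a state in the first, as in [2], and an action in the second, as in [12, 13].

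## 3 The alternative preorders

For $d=\dim M_c$, let $\Omega_c=d^{-1/2}\sum_j|j\rangle|j\rangle\in M_c\otimes M_c$. Following Choi's representation of CP maps [9], we define the *Choi steps* of $x=(p,\rho)$.

- A silent guard and an outcome $k$ give $x\xrightarrow{\tau}(p_k,\Phi_k\rho)$.
- An output guard gives $x\xrightarrow{c!v}(p',\rho)$. The qubits sent now belong to the register.
- An input guard gives $x\xrightarrow{c?v}(p_v,\rho\otimes|\Omega_c\rangle\langle\Omega_c|)$. The first half of $\Omega_c$ joins the register, and the second joins the memory.

A *run* $x\overset{s}{\Rightarrow}z$ is a finite sequence of Choi steps whose actions form $s$. If $x$ has register $R$, then $z$ has register $R\otimes M_s$. Choi steps commute with CP maps on $R$. The marginals of the outcomes of a silent guard add up to $\lfloor x\rfloor$.

**Lemma 5.** Fix a guard of a test $t$ that communicates with an action $a$ of the process and then leads to $t'$. There is a linear map $K:H_t\otimes M_a\to H_{t'}$ such that, for each Choi step $x\xrightarrow{a}z$, the corresponding communication leads from $(t,x)$ to $(t',Kz)$. If $a$ is an output, $K$ is the identity.

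*Proof.* For outputs this is the definition. For an input, let $K=\sqrt d\sum_j\langle j|\langle j|$ act on the qubits sent by the test and on the first half of $\Omega_c$. Then $K(|j\rangle\otimes\Omega_c)=|j\rangle$, where the result lies in the memory of the process. The claim follows by linearity. ∎

**Failures and divergences.** Let $X$ be a menu without $\tau$. A configuration *refuses* $X$ if its state is stable and none of its guards can communicate with a shape of $X$. The *failure subspace* of $x$ is
$$F_x(s,X)=\sum\{\mathrm{supp}\lfloor z\rfloor : x\overset{s}{\Rightarrow}z,\ z\text{ refuses }X\}\ \subseteq\ R\otimes M_s .$$

Along an infinite sequence $x\overset{s}{\Rightarrow}z_0\xrightarrow{\tau}z_1\xrightarrow{\tau}\cdots$ the subspaces $\mathrm{supp}\lfloor z_n\rfloor$ decrease, so they are eventually constant. The *divergence subspace* $D_x(s)$ is the sum of these limits, over all such sequences.

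Divergence persists in the *chaos subspace* $C_x(s)$. We let $C_x(\varepsilon)$ be $R$ if $D_x(\varepsilon)\ne0$, and $0$ otherwise. Then
$$C_x(sa)=\begin{cases}C_x(s)\otimes M_a+D_x(sa)&\text{if $a$ is an input,}\\ (C_x(s)+S_x(sa))\otimes M_a&\text{if $a$ is an output,}\end{cases}$$
where $S_x(sa)$ is the least subspace $S$ such that $D_x(sa)\subseteq S\otimes M_a$. The second case is larger because the process may diverge before the test measures the qubits just received. In all cases $D_x(s)\subseteq C_x(s)$ and $C_x(s)\otimes M_a\subseteq C_x(sa)$.

**Definition 6.** We write $x\le_{\mathsf{fd}}y$ if, for every trace $s$ and every menu $X$ without $\tau$,
$$D_y(s)\subseteq C_x(s)\qquad\text{and}\qquad F_y(s,X)\subseteq F_x(s,X)+C_x(s).$$

Without qubits every subspace is $0$ or $\mathbb C$, and this is failures-divergences refinement [3].

**Simulations.** An *ensemble* $\Delta$ is a countable family of configurations with a common register and finite total trace. We ignore entries that are zero, and regard a configuration as an ensemble with one entry. CP maps act entrywise. The quantities $\lfloor\Delta\rfloor$, $\mathrm{tr}\,\Delta$, $V_n(t,\Delta)$ and $V(t,\Delta)$ are sums over the entries.

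A menu $X$ has one *item* for each occurrence of $\tau$ or $c!v$, and one item for each occurrence of $c?$ and each value $v$. An item $i$ that is not a $\tau$ asks the process for the complementary action $a_i$. We let $M_i=M_{a_i}$, and $M_i=\mathbb C$ for $\tau$-items.

The *nodes* of $\Delta$ are the finite sequences of silent Choi steps that start from an entry of $\Delta$. Node $\pi$ ends in a configuration $x_\pi$. Given $X$, a node has finitely many *options*:

- a silent guard of $x_\pi$;
- a $\tau$-item;
- an item $i$ together with a guard of $x_\pi$ that performs $a_i$.

Options of the last two kinds are *exits*.

**Definition 7.** A *flow* of $\Delta$ for $X$ assigns a weight $f(\pi,o)\in[0,1]$ to each option $o$ of each node $\pi$, so that the weights at each node with options add up to its *inflow*. The inflow of a root is $1$. The inflow of a node reached from $\pi$ through the silent guard $\gamma$ is $f(\pi,\gamma)$. A flow is *pure* if its weights are $0$ or $1$.

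The ensemble $\Delta^f_i$, with register $R\otimes M_i$, has an entry $f(\pi,o)\,z$ for each exit $(\pi,o)$ on item $i$. Here $z$ is $x_\pi$ for a $\tau$-item, and otherwise it is the result of the Choi step $a_i$ through the chosen guard. We write $\Delta\Rightarrow_X(\Delta^f_i)_i$, and abbreviate $\Rightarrow_{(\tau)}$ to $\Rightarrow$.

A flow is a randomised scheduler that runs the process until it takes an item. Weight that deadlocks or diverges is lost, so $\sum_i\mathrm{tr}\,\Delta_i^f\le\mathrm{tr}\,\Delta$. Nodes and options depend only on the states, and not on the operators. Hence $\Delta$ and $\Phi\Delta$ have the same flows, and $(\Phi\Delta)^f_i=\Phi(\Delta^f_i)$.

**Definition 8.** An *$\mathcal M$-simulation* is a relation $\mathcal R$ between ensembles with equal registers such that $\Delta\mathrel{\mathcal R}\Theta$ implies the following.

- **(S1)** If $\Theta\Rightarrow\Theta'$, then $\Delta\Rightarrow\Delta'$ for some $\Delta'$ with $\lfloor\Delta'\rfloor\le\lfloor\Theta'\rfloor$.
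- **(S2)** If $X\in\mathcal M$ and $\Theta\Rightarrow_X(\Theta_i)_i$, then $\Delta\Rightarrow_X(\Delta_i)_i$ for some family with $\Delta_i\mathrel{\mathcal R}\Theta_i$ for all $i$.

We write $\preceq_{\mathcal M}$ for the largest $\mathcal M$-simulation.

**Theorem 9.** Let $x$ and $y$ be processes with the same register, in any qLTS.

1. $x\sqsubseteq_{\mathsf{sure}}y$ if and only if $x\le_{\mathsf{fd}}y$.
2. For every class $\mathcal M$, $x\sqsubseteq_{\mathcal M}y$ if and only if $x\preceq_{\mathcal M}y$.

In both cases, finite tests induce the same preorder.

In Example 1, $F_Q(c?\,d!,())$ is the line spanned by $\Omega_c$, and $F_P(c?\,d!,())$ is its orthogonal complement. In Example 2, the sources have the same failure subspaces, so they are equivalent under $\sqsubseteq_{\mathsf{sure}}$. The next example uses the simulation as a proof method.

**Example 10.** Let $T$ receive a qubit on $c$, teleport it internally, and output the result on $d$. Let $Q$ be as in Example 1. Relate an ensemble of derivatives of $T$ to one of $Q$ when all their entries are reached by the same trace and their total traces are equal.

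The marginals reached by a given trace are all proportional to one operator. Neither process diverges, and their stable states after a given trace offer the same guard. So either side can match the other by running to stable states and giving each item the same share of the total trace. The relation and its inverse are $\mathsf{all}$-simulations, and $T$ and $Q$ are equivalent under $\sqsubseteq_{\mathsf{all}}$. ∎

Call a qLTS *deterministic* if each state has at most one guard, or has only input guards on distinct channels. In such a qLTS let $A_x(s)$ be the sum of $\lfloor z\rfloor$ over the runs $x\overset{s}{\Rightarrow}z$ that end in a stable state. This is the normalised Choi operator of the behaviour of $x$ along $s$, as used for quantum combs and strategies [8, 18].

**Corollary 11.** In a deterministic qLTS, $x\sqsubseteq_{\mathsf{det}}y$ if and only if $A_x(s)\le A_y(s)$ for every $s$.

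*Proof.* Extend $A$ to ensembles by summation. For a deterministic menu other than $(\tau)$, each node has at most one option. The flow is then unique, and $A_{\Delta_i}(s)=A_\Delta(a_is)$.

If $\Delta\Rightarrow\Delta'$, the weights of the exits along any branch that ends in a stable node add up to $1$. Hence $A_{\Delta'}=A_\Delta$. Moreover $\lfloor\Delta'\rfloor\ge A_\Delta(\varepsilon)$, with equality for the flow that exits only at stable nodes. So (S1) is equivalent to $A_\Delta(\varepsilon)\le A_\Theta(\varepsilon)$.

These facts show that the pointwise order on $A$ is a $\mathsf{det}$-simulation. Conversely, in any $\mathsf{det}$-simulation we obtain $A_x(s)\le A_y(s)$ by following $s$ with (S2) and then applying (S1). ∎

In particular, the sources of Example 2 are equivalent under deterministic tests, as quantum theory prescribes.

## 4 Applications

Appendix A defines QCCS, a synchronous quantum CCS in the style of [4, 16]. It has classical values, qubit passing, instruments, choice, parallel composition, restriction and guarded recursion. Its closed terms form a qLTS, and every finite test is a term.

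The asynchronous fragment AQCCS restricts outputs as the asynchronous calculi of [2] do. Each output is a *message*, which has no continuation and is not a summand. An AQCCS test is deterministic if each of its derivatives has a deterministic menu once its pending messages are removed.

To treat AQCCS we use forwarders [1, 2, 20]. The qLTS $\mathsf{FW}$ has the AQCCS terms as states, with their silent and output guards. Their input guards are replaced by exactly one guard on each channel, which takes $P$ to $P\parallel m$, where $m$ is the message received. We write $\mathsf{FW}(x)$ for the process $x$ regarded in this qLTS.

**Lemma 12.** Let $x$ range over AQCCS processes.

1. For each AQCCS test $T$ there are tests $T^\sharp$ and $T^\circ$ such that $V(T,x)=V(T^\sharp,\mathsf{FW}(x))$, and $x\ \mathsf{must}\ T$ if and only if $\mathsf{FW}(x)\ \mathsf{must}\ T^\circ$.
2. For each finite test $t$ there is an AQCCS test $t^\flat$ such that $V(t^\flat,x)=V(t,\mathsf{FW}(x))$, and $x\ \mathsf{must}\ t^\flat$ if and only if $\mathsf{FW}(x)\ \mathsf{must}\ t$.

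The translations $\sharp$ and $\flat$ preserve determinism.

The proof is in Appendix A.

**Proposition 13.** Consider the sure preorder, the quantitative preorder, and the quantitative preorder under deterministic tests, each induced by the tests of the calculus itself.

1. In QCCS they coincide with $\le_{\mathsf{fd}}$, $\preceq_{\mathsf{all}}$ and $\preceq_{\mathsf{det}}$, respectively.
2. In AQCCS they relate $x$ to $y$ exactly when these three relations, respectively, relate $\mathsf{FW}(x)$ to $\mathsf{FW}(y)$.

*Proof.* The tests of QCCS include all finite tests, so Theorem 9 gives (1). For (2), soundness follows from Theorem 9 and Lemma 12(1). Completeness follows from Lemma 12(2), because finite tests suffice in Theorem 9. ∎

The characterisations lead to algorithms. Appendix B proves the following.

**Proposition 14.** Suppose that there are finitely many values, and that initial states and instruments have algebraic coefficients.

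1. The sure preorder is decidable for recursion-free terms of QCCS and of AQCCS.
2. The preorders $\sqsubseteq_{\mathsf{all}}$ and $\sqsubseteq_{\mathsf{det}}$ are decidable for recursion-free terms of QCCS.
3. The sure preorder is undecidable for QCCS terms with finitely many states, two qubits of memory, and only classical communication.

Part (3) contrasts with the classical finite-state problem, which is in PSPACE [21].

## 5 Soundness

### 5.1 The sure preorder

A *path* $\theta$ of a test is a finite sequence of steps. Each step is a silent guard with an outcome, an output guard, or an input guard with a value. The *trace* of $\theta$ is the sequence of actions that a process performs to communicate with it. The path is *unsuccessful* if none of its states is good.

A path with trace $s$ that ends in $t'$ determines a CP map $\Phi_\theta$ from $R\otimes M_s$ to $H_{t'}$. The empty path gives the identity. A silent step turns $\Phi$ into $\Phi_k\circ\Phi$. A communication turns $\Phi$ into $K\circ(\Phi\otimes\mathrm{id})$, with $K$ as in Lemma 5.

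We say that $\theta$ *sees* a subspace of $R\otimes M_s$ if that subspace is not contained in $\ker\Phi_\theta$. A path sees a sum of subspaces exactly when it sees one of them.

**Lemma 15.** A process $x$ fails $t$ if and only if one of the following holds.

- **(F1)** An unsuccessful path with trace $s$ ends in a stable state with menu $X$ and sees $F_x(s,X)$.
- **(F2)** An unsuccessful path with trace $s$ sees $D_x(s)$.
- **(F3)** There are arbitrarily long unsuccessful paths $\theta$ that see $\mathrm{supp}\lfloor z\rfloor$ for some run $x\overset{s}{\Rightarrow}z$ with the trace of $\theta$.

*Proof.* Maps on the register commute with Choi steps. By Lemma 5 and induction, any interleaving of a path $\theta$ with a run $x\overset{s}{\Rightarrow}z$ of the same trace therefore leads to $(t',\Phi_\theta z)$. Every finite sequence of successors arises in this way. The final operator is nonzero exactly when $\theta$ sees $\mathrm{supp}\lfloor z\rfloor$, and then all earlier operators are nonzero too.

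A move other than $\omega$ preserves the total trace, so it has a nonzero successor. Thus finite maximal computations without good states correspond to (F1). Infinite ones in which the test takes finitely many steps correspond to (F2). The remaining ones give (F3). Conversely, (F3) gives arbitrarily long computations without good states, and hence an infinite one by Kőnig's lemma. ∎

**Lemma 16.** If an unsuccessful path $\theta$ of $t$ with trace $s$ sees $C_x(s)$, then $x$ fails $t$.

*Proof.* We use induction on $s$. If $s=\varepsilon$, then $D_x(\varepsilon)\neq0$, and the empty path satisfies (F2).

Let $s=s'a$, and let $\theta_1$ be the part of $\theta$ before its last communication. For any subspace $S$, if $\theta$ sees $S\otimes M_a$ then $\theta_1$ sees $S$. By the definition of $C_x(s)$, one of three cases holds.

- The path $\theta_1$ sees $C_x(s')$. We apply the induction hypothesis.
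- The action $a$ is an input and $\theta$ sees $D_x(s)$. This is (F2).
- The action $a$ is an output and $\theta_1$ sees $S_x(s)$. By minimality of $S_x(s)$, we have $D_x(s)\not\subseteq\ker\Phi_{\theta_1}\otimes M_a$. The path $\theta_1$ extended by the communication has map $\Phi_{\theta_1}\otimes\mathrm{id}$, so it satisfies (F2). ∎

**Proposition 17.** If $x\le_{\mathsf{fd}}y$, then $x\sqsubseteq_{\mathsf{sure}}y$.

*Proof.* Suppose that $y$ fails $t$. By Lemma 16 we may assume that no unsuccessful path sees a subspace $C_x(s)$. Then no such path sees $D_y(s)$, and any that sees $F_y(s,X)$ also sees $F_x(s,X)$. So (F2) cannot hold for $y$, and (F1) for $y$ gives (F1) for $x$.

Suppose that (F3) holds for $y$, and let $\theta$ see $\mathrm{supp}\lfloor z\rfloor$ with $y\overset{s}{\Rightarrow}z$. If $z$ has a silent guard, then $\theta$ sees the support of the marginal of one of its outcomes, because these marginals add up to $\lfloor z\rfloor$. Repeating this step, we must reach a stable configuration, since $\theta$ does not see $D_y(s)$. Hence $\theta$ sees $F_y(s,())$, and so it sees $F_x(s,())$. This gives (F3) for $x$. ∎

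### 5.2 The quantitative preorders

We may assume that $\omega$ occurs only in $\checkmark$. To see this, let $\hat t$ be obtained from $t$ by replacing every other occurrence of $\omega$ with a silent guard $\tau.\checkmark$, whose instrument is the identity. Menus are unchanged. Since $V_n(\checkmark,x)\le\mathrm{tr}\,x$, induction gives $V_n(\hat t,x)\le V_n(t,x)$.

For the converse, a good state $t$ has all the moves of $\checkmark$, so $V_n(t,x)\le V_n(\checkmark,x)$. We then obtain $V_n(t,x)\le V(\hat t,x)$ by induction on $n$, considering an optimal move of $(\hat t,x)$. If that move is a new guard, we use the last inequality. Otherwise $(t,x)$ has the corresponding move, and the induction hypothesis applies.

**Lemma 18.** If the only guard of $t$ is the silent guard $(\Phi_k,t_k)_k$, then $V(t,x)=\sum_kV(t_k,\Phi_kx)$.

*Proof.* The right-hand side is the value of a move, so it is at least $V(t,x)$. We prove $\sum_kV_n(t_k,\Phi_kx)\le V(t,x)$ by induction on $n$. This is immediate if the move of the test is optimal. Otherwise a silent guard of the process is optimal, with outcomes $x_j$. That guard is also a move of each $(t_k,\Phi_kx)$, so
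$$\sum_kV_{n+1}(t_k,\Phi_kx)\le\sum_j\sum_kV_n(t_k,\Phi_kx_j)\le\sum_jV(t,x_j)=V(t,x).\qquad∎$$

Let $t$ have menu $X$. For an item $i$ and an ensemble $\Gamma$ with register $H_t\otimes M_i$, define
$$W_i(\Gamma)=\begin{cases}\mathrm{tr}\,\Gamma&\text{if $i$ is }\omega,\\ \sum_kV(t_k,\Phi_k\Gamma)&\text{if $i$ is the silent guard }(\Phi_k,t_k)_k,\\ V(t',K\Gamma)&\text{if $i$ is a communication leading to }t'.\end{cases}$$
Define $W^n_i$ in the same way from $V_n$.

**Lemma 19.** Let $\Delta$ have register $H_t$.

1. For every flow $f$ for $X$, we have $V_{n+1}(t,\Delta)\le\sum_iW_i^n(\Delta^f_i)$.
2. $V(t,\Delta)=\min_f\sum_iW_i(\Delta_i^f)$, and a pure flow attains the minimum.

*Proof.* The options at a node $\pi$ correspond to the moves of $(t,x_\pi)$. By Lemma 5, the value of an exit is $W_i$ of its result.

(1) Let $w(\pi)$ be the inflow of $\pi$. Let $B(\pi)$ be the contribution to $\sum_iW^n_i(\Delta_i^f)$ of the exits at or below $\pi$. We prove $w(\pi)V_m(t,x_\pi)\le B(\pi)$ by induction on $m\le n+1$. The left-hand side is $0$ if $m=0$ or if $\pi$ has no option.

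Otherwise $V_m(t,x_\pi)$ is at most the value under $V_{m-1}$ of each option $o$. Multiply these inequalities by $f(\pi,o)$ and add them. The terms for exits are bounded by their contributions to $B(\pi)$. The terms for silent guards are bounded by the induction hypothesis at the children. Summing over the roots proves (1).

(2) Letting $n$ grow in (1) gives $V(t,\Delta)\le\sum_iW_i(\Delta^f_i)$ for all $f$. Now let $f$ choose an optimal move at each node that it reaches. Unfold the fixed-point equation $m$ times and drop the terms for nodes of depth $m$, which are nonnegative. This shows that $V(t,\Delta)$ is at least the contribution of the exits of depth less than $m$. Letting $m$ grow gives the reverse inequality for $f$. ∎

**Proposition 20.** If $\Delta\preceq_{\mathcal M}\Theta$, then $V(t,\Phi\Delta)\le V(t,\Phi\Theta)$ for every $\mathcal M$-test $t$ and every CP map $\Phi$ from their register to $H_t$.

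*Proof.* We prove $V_n(t,\Phi\Delta)\le V(t,\Phi\Theta)$ by induction on $n$, for all related pairs, all $t$ and all $\Phi$. The case $n=0$ is trivial. Let $X$ be the menu of $t$. By Lemma 19(2) there is $\Theta\Rightarrow_X(\Theta_i)_i$ with $V(t,\Phi\Theta)=\sum_iW_i(\Phi\Theta_i)$.

If $t=\checkmark$, there is one item, with ensemble $\Theta'$. Clause (S1) and Lemma 19 give $\Delta'$ such that
$$V(t,\Phi\Delta)\le\mathrm{tr}\,\Phi\lfloor\Delta'\rfloor\le\mathrm{tr}\,\Phi\lfloor\Theta'\rfloor=V(t,\Phi\Theta).$$

Otherwise (S2) gives $\Delta\Rightarrow_X(\Delta_i)_i$ with $\Delta_i\preceq_{\mathcal M}\Theta_i$. Apply the induction hypothesis with the maps $\Phi_k\circ\Phi$ for silent items, and $K\circ(\Phi\otimes\mathrm{id})$ for communications. It yields $W_i^n(\Phi\Delta_i)\le W_i(\Phi\Theta_i)$ for every $i$. Lemma 19(1) then gives $V_{n+1}(t,\Phi\Delta)\le V(t,\Phi\Theta)$. ∎

## 6 Completeness

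### 6.1 The sure preorder

Let $L$ be a linear map. To *filter by $L$* is to apply an instrument with two outcomes. The first has Kraus operator $\epsilon L$, for some $\epsilon>0$ with $\|\epsilon L\|\le1$, and continues with the rest of the test. The second has Kraus operator $(1-\epsilon^2L^\dagger L)^{1/2}$ and leads to $\checkmark$.

**Proposition 21.** If $x\not\le_{\mathsf{fd}}y$, there is a finite test $t$ such that $x\ \mathsf{must}\ t$ and $y$ fails $t$.

*Proof.* There are a trace $s=a_1\cdots a_n$ and a linear functional $\ell$ on $R\otimes M_s$ such that one of the following holds.

- (a) $\ell$ vanishes on $C_x(s)$, but not on $D_y(s)$.
- (b) For some $X$, $\ell$ vanishes on $F_x(s,X)+C_x(s)$, but not on $F_y(s,X)$.

Let $s_k=a_1\cdots a_k$ and $N_k=M_{a_{k+1}}\otimes\dots\otimes M_{a_n}$. Define
$$\ell_k:R\otimes M_{s_k}\to N_k,\qquad \ell_k(w)=\sum_j\ell(w\otimes|j\rangle)\,|j\rangle ,$$
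where $|j\rangle$ ranges over the basis of $N_k$. Then $\ell_n=\ell$, and $\ell_k(w)=0$ exactly when $\ell$ vanishes on $w\otimes N_k$. Since $C_x(s_k)\otimes N_k\subseteq C_x(s)$, we have
$$D_x(s_k)\subseteq C_x(s_k)\subseteq\ker\ell_k .\tag{1}$$
If $a_{k+1}$ is an output, then $S_x(s_{k+1})\otimes N_k\subseteq C_x(s)$. Hence $S_x(s_{k+1})\subseteq\ker\ell_k$, and
$$D_x(s_{k+1})\subseteq\ker\ell_k\otimes M_{a_{k+1}} .\tag{2}$$
Also $D_x(\varepsilon)=0$, since otherwise $C_x(s)$ would be the whole space and $\ell$ would be zero.

Let $L_k:N_k\otimes M_{a_{k+1}}\to N_{k+1}$ apply $\sum_j\langle j|\langle j|$ to the two copies of $M_{a_{k+1}}$. A direct computation gives
$$L_k\circ(\ell_k\otimes\mathrm{id})=\ell_{k+1}.\tag{3}$$

We build states $t_k$ with memory $N_k$, such that the path to $t_k$ has trace $s_k$ and its map is a positive multiple of $\ell_k$. The initial state $t$ filters by $\ell_0$ and continues as $t_0$. For $k<n$, the state $t_k$ has the guard $\tau.\checkmark$ and one other guard.

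- If $a_{k+1}=c?v$, this guard outputs $v$ and the first factor of $N_k$ on $c$, and leads to $t_{k+1}$. The map of Lemma 5 is a multiple of $L_k$, so (3) preserves the invariant.
- If $a_{k+1}=c!v$, this guard inputs on $c$. Values other than $v$ lead to $\checkmark$. The value $v$ leads to a state $t'_k$, whose only guard filters by $L_k$ and continues as $t_{k+1}$. The path to $t_k'$ has a map proportional to $\ell_k\otimes\mathrm{id}$, and (3) again preserves the invariant.

In case (a), let $t_n=\tau.\checkmark$. In case (b), let $t_n$ silently allocate enough qubits for the outputs in $X$ and continue as $t_X$. The state $t_X$ has menu $X$, and all its guards lead to $\checkmark$. Allocation does not change the kernel of the map of a path.

The test is finite, so (F3) is impossible. Its unsuccessful paths are those to $t$, to the states $t_k$ and $t'_k$, and to $t_X$. By (1), (2) and $D_x(\varepsilon)=0$, none of them satisfies (F2) for $x$. The only one that ends in a stable state is the path to $t_X$, and it does not see $F_x(s,X)$. Thus $x\ \mathsf{must}\ t$ by Lemma 15. On the other hand, $y$ satisfies (F2) in case (a) and (F1) in case (b). ∎

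### 6.2 The quantitative preorders

The flows of $\Delta$ for $X$ form a nonempty, closed and convex subset of a countable power of $[0,1]$. This set is therefore compact and metrisable.

For a test $u$ and an effect $E$, consider the functions $f\mapsto V(u,\Delta^f_i)$ and $f\mapsto\mathrm{tr}(E\lfloor\Delta_i^f\rfloor)$. Each is a series in the weights of $f$ with nonnegative coefficients, and is bounded by $\mathrm{tr}\,\Delta$. So each is affine and lower semicontinuous.

**Lemma 22.** Let $(h_j)_{j\in J}$ be real-valued, affine, lower semicontinuous functions on this set of flows. If no flow satisfies $h_j(f)\le0$ for all $j$, then some finite convex combination of the $h_j$ is positive on every flow.

*Proof.* The sets $\{h_j\le0\}$ are closed. By compactness, finitely many of them, say those of $h_1,\dots,h_m$, have empty intersection. Let
$$Z=\{z\in\mathbb R^m:\text{some flow $f$ has }h_j(f)\le z_j\text{ for all }j\}.$$
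This set is convex, and it is closed by compactness and semicontinuity. It does not contain $0$, so some $\lambda$ has $\lambda\cdot z>0$ for all $z\in Z$. Since $Z$ is upward closed, $\lambda\ge0$. Normalising $\lambda$ gives the result. ∎

**Proposition 23.** Let $\Delta\mathrel{\mathcal R}\Theta$ mean that $\Delta$ and $\Theta$ have the same register $R$, and that $V(t,\Delta)\le V(t,\Theta)$ for every finite $\mathcal M$-test $t$ with memory $R$. Then $\mathcal R$ is an $\mathcal M$-simulation.

*Proof.* Let $\Delta\mathrel{\mathcal R}\Theta$.

*(S1).* Let $\Theta\Rightarrow\Theta'$, and suppose that no flow for $(\tau)$ has $\lfloor\Delta^f\rfloor\le\lfloor\Theta'\rfloor$. Effects determine the Löwner order and are closed under convex combinations. So Lemma 22 gives one effect $E$ such that
$$\mathrm{tr}(E\lfloor\Delta^f\rfloor)>\mathrm{tr}(E\lfloor\Theta'\rfloor)\quad\text{for every }f.$$
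Let $t$ measure $(E,1-E)$, and continue as $\checkmark$ on the first outcome and as $\mathbf 0$ on the second. Lemmas 18 and 19 give $V(t,\Gamma)=\min_f\mathrm{tr}(E\lfloor\Gamma^f\rfloor)$ for every ensemble $\Gamma$. Hence $V(t,\Delta)>\mathrm{tr}(E\lfloor\Theta'\rfloor)\ge V(t,\Theta)$, a contradiction.

*(S2).* Let $X\in\mathcal M$ and $\Theta\Rightarrow_X(\Theta_i)_i$. Suppose that no flow satisfies $V(u,\Delta_i^f)\le V(u,\Theta_i)$ for all items $i$ and all finite $\mathcal M$-tests $u$ with memory $R\otimes M_i$. Lemma 22 gives finitely many items $i_j$, tests $u_j$ and convex weights $\lambda_j$ such that
$$\sum_j\lambda_jV(u_j,\Delta^f_{i_j})>\sum_j\lambda_jV(u_j,\Theta_{i_j})\quad\text{for every }f.\tag{4}$$
We build a test $t$ in three stages.

1. Its only guard silently prepares a pair $\Omega_c$ for each occurrence of a shape $c!v$ in $X$.
2. The next state has menu $X$. Each output guard sends one half of its own pair. Each silent guard has the identity as its instrument.
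3. An item that is none of the $i_j$ leads to $\mathbf 0$. Any other item $i$ leads to a state with a single silent guard, which discards the unused pairs. It continues as $u_j$ with probability $\lambda_j$, for each $j$ with $i_j=i$, and as $\mathbf 0$ with the remaining probability.

This is a finite $\mathcal M$-test. Once the unused pairs are discarded, each of its communications in stage 2 has had exactly the effect of the corresponding Choi step. Apply Lemma 18 to stages 1 and 3, and Lemma 19(2) to stage 2. For every ensemble $\Gamma$ with register $R$ we obtain
$$V(t,\Gamma)=\min_f\sum_j\lambda_jV(u_j,\Gamma^f_{i_j}).$$
For $\Gamma=\Delta$ this exceeds the right-hand side of (4), because the minimum is attained. For $\Gamma=\Theta$ it is at most that right-hand side. This contradicts $\Delta\mathrel{\mathcal R}\Theta$. ∎

*Proof of Theorem 9.* Propositions 17 and 21 give part (1). Proposition 20, with $\Phi$ the identity, and Proposition 23 give part (2). Both completeness proofs use only finite tests. ∎

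## 7 Conclusion

One maximally entangled input per message accounts for everything that a quantum test can do. After this replacement, sure testing compares supports, and quantitative testing compares operators in the Löwner order. To our knowledge, Theorem 9 is the first sound and complete characterisation of a must-preorder for nondeterministic processes that exchange qubits.

**Related works.** Theorem 9(1) contains the classical correspondence between must testing and failures-divergences refinement [3, 10]. We take the treatment of asynchrony by forwarders from [1, 2, 20].

The closest model for Theorem 9(2) is the failure simulation of Deng, van Glabbeek, Hennessy and Morgan, which characterises must testing for finite and finitary probabilistic processes [12, 13]. We borrow their idea of representing divergence by lost weight. Convex separation was applied to testing in [14]. Responses of a distribution to a set of actions appear in [19], and flows are the realisation plans of game theory [24].

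The closest quantum result is due to Feng and Zhou [17]. They characterise refinement of sequential, non-communicating programs by the complete-positivity order, by spans of Kraus operators, and by the Smyth order. Theorem 9 can be read as a concurrent counterpart of those results. Corollary 11 connects it to the combs and strategies of [8, 18].

Work on quantum process calculi has concentrated on bisimilarity [4, 6, 7, 11, 16]. Ceragioli, Gadducci, Lomurno and Tedeschi traced the anomaly of Example 2 to the nondeterminism of observers [4], and studied testing in [5]. Their diagnosis is our reason for treating deterministic tests.

**Future works.** The calculus lqCCS of [4] lies between our two calculi, since its outputs have no continuation but may be summands. Its terms are QCCS terms, so Proposition 13(1) is sound for its tests under the semantics used here. We do not prove completeness for that intermediate class of tests.

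We also leave open the preorders induced by the restricted schedulers of [7], the preorder defined by almost-sure success, and the decidability of the quantitative preorders for recursion-free AQCCS. Unlike those of [2], our proofs use classical logic and are not mechanised.

## A Quantum CCS

The terms of QCCS are
$$\begin{aligned}P&::=G\ \mid\ P\parallel P\ \mid\ (\nu c)P\ \mid\ \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ P\ \mid\ A(\tilde e;\tilde q)\\ G&::=\mathbf 0\ \mid\ \checkmark\ \mid\ G+G\ \mid\ c?(u,\tilde q).P\ \mid\ c!(e,\tilde q).P\ \mid\ \mathcal I(\tilde q)\langle\tilde r_1.P_1,\dots,\tilde r_m.P_m\rangle .\end{aligned}$$
Classical expressions $e$ include constants, variables $u$ and equality tests. The last prefix applies the instrument $\mathcal I$ to the qubits $\tilde q$. Outcome $k$ yields the qubits $\tilde r_k$ and continues as $P_k$. This covers $\tau$, gates, measurements, allocation and discarding. In the equation that defines an identifier $A$, all identifiers occur under a prefix. Only tests contain $\checkmark$.

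Qubits are used linearly, as in [4]. Parallel components own disjoint sets of qubits, and summands own the same set. A sender loses the qubits that it sends, while $\mathbf 0$ and $\checkmark$ may keep any qubits. The memory of a term consists of the qubits that it owns.

A prefix has the corresponding guard, and $\checkmark$ has $\omega$. A sum has the guards of its summands. A conditional has those of the selected branch, and an identifier those of its body. A restriction removes the input and output guards on its channel. A parallel composition has the guards of both components. It also has a silent guard for each internal communication, which passes the value and the ownership of the qubits. Terms are taken up to the usual structural congruence $\equiv$.

Every closed term has finitely many guards. A finite test becomes a term by unfolding it, with conditionals to separate the finitely many exceptional values of each input.

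In AQCCS every output is a message $m=c!(e,\tilde q).\mathbf 0$ that owns only $\tilde q$ and is not a summand. A message $m$ is *pending* in $T$ if $T\equiv m\parallel T'$. The output guards of a term are exactly its pending messages.

*Proof of Lemma 12.* Moving a pending message from the test to the process is called a *transfer*. A transfer preserves goodness. It also preserves the moves of an AQCCS system and, up to further transfers, their successors, because these moves are those of the parallel composition of the two terms. So $V_n$, $V$ and $\mathsf{must}$ are invariant under transfers.

(1) The states of $T^\sharp$ are terms. A state with pending messages has a single guard, which outputs a chosen one. Any other state keeps its guards. Thus $T^\sharp$ is deterministic if $T$ is. Write $V^a$ for $V$ on AQCCS systems, and $V^s$ for $V$ on the systems $(T^\sharp,\mathsf{FW}(x))$. When the test has no pending message, the two systems have the same moves.

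When the test has a pending message, its only guard performs a transfer, which the forwarder always accepts. Every silent guard of $P$ is also a silent guard of $P\parallel m$. The proof of Lemma 18 therefore applies and shows that this transfer preserves $V^s$. It follows that $V^s$ satisfies the fixed-point equation of $V^a$, so $V^a\le V^s$.

Conversely, $V^s_n\le V^a$ by induction on $n$. If a message is pending, we use the transfer move and the invariance of $V^a$. Otherwise we use the equality of the moves.

Let $T^\circ$ be like $T^\sharp$, except that good states always keep $\omega$. A maximal AQCCS computation without good states becomes one of $(T^\circ,\mathsf{FW}(x))$ by inserting transfers. For the converse we erase the transfers. This preserves maximality, because a stuck system has no message pending in the test, and an infinite computation has infinitely many steps other than transfers.

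(2) Write $t$ as a term, and replace each output guard $c!v.t'$ by $\tau.(m\parallel t'^\flat)$, where $m$ is the message sent. This preserves determinism. Taking this $\tau$ and transferring $m$ has exactly the effect of the communication of $t$ with the forwarder. So, up to transfers, $(t^\flat,x)$ and $(t,\mathsf{FW}(x))$ have the same moves, successors and good states. ∎

## B Decidability

We prove Proposition 14.

**(1)** Recursion-free terms and their forwarders do not diverge, so only the inclusions $F_y(s,X)\subseteq F_x(s,X)$ matter. Each of them is decidable by linear algebra. In QCCS, only finitely many traces and sets of shapes are relevant.

For AQCCS, let $x$ and $y$ be the forwarders of terms $P$ and $Q$, each with at most $N$ prefixes, messages included. Take a shortest trace $s$ with a run $y\overset{s}{\Rightarrow}z$ such that $z$ refuses some $X$ and $\mathrm{supp}\lfloor z\rfloor\not\subseteq F_x(s,X)$. We show that $s$ lies in a computable finite set.

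Suppose that the forwarder receives a message in this run and later outputs that same message. Deleting the two steps gives a run with a shorter trace $s'$, ending in some $z'$ that refuses $X$. We have $\lfloor z\rfloor=\lfloor z'\rfloor\otimes|\Omega_c\rangle\langle\Omega_c|$. The same two steps can be inserted into any run of $x$ on $s'$, so $F_x(s',X)\otimes\Omega_c\subseteq F_x(s,X)$. This contradicts minimality. Hence every output in $s$ is produced by $Q$, and there are at most $N$ of them. Also $Q$ consumes at most $N$ of the inputs.

Now suppose that a received message on $c$ is still pending in $z$, so that $c?$ is not in $X$. Suppose also that $c$ is not free in $P$, or that more than $2N+1$ received messages on $c$ are pending. Delete that input to obtain $s'$ and $z'$, with $\mathrm{supp}\lfloor z\rfloor=\mathrm{supp}\lfloor z'\rfloor\otimes M_c$.

No stable term reached by $x$ on $s'$ is ready to consume a message on $c$. This is clear if $c$ is not free in $P$. In the other case, at most $N$ messages have been output and at most $N$ consumed, so one on $c$ is already pending. Inserting the input therefore preserves the refusal of $X$, and $F_x(s',X)\otimes M_c\subseteq F_x(s,X)$. This again contradicts minimality.

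So $s$ has bounded length and uses only channels of $P$ and $Q$. The menu $X$ can be restricted to these channels too.

**(2)** The qLTS is finite and acyclic. Thus $\Delta\Rightarrow\Delta'$ implies $\lfloor\Delta'\rfloor=\lfloor\Delta\rfloor$, and (S1) says that $\lfloor\Delta\rfloor\le\lfloor\Theta\rfloor$. Shapes on channels that occur in neither term can be ignored. By Propositions 20 and 23, $\Delta\preceq_{\mathcal M}\Theta$ holds exactly when $V(t,\Phi\Delta)\le V(t,\Phi\Theta)$ for all finite $\mathcal M$-tests $t$ and all $\Phi$.

Fix the register and the states of two finite ensembles. We express $\Delta\preceq_{\mathcal M}\Theta$ by a first-order formula over the reals in the entries of their operators, which Tarski's algorithm decides [25]. Flows are finite tuples of reals, and $\Delta^f_i$ is polynomial in $f$ and $\Delta$. We use recursion on the greatest height of a state in $\Theta$. If $\Theta$ is empty, the formula says that $\Delta=0$.

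For $\mathsf{det}$, we claim that $\Delta\preceq\Theta$ is equivalent to (S1) together with (S2) for the menus other than $(\tau)$, with successors related by $\preceq$. These conditions are necessary. They are sufficient by induction on the depth of $t$: use (S1) for $\checkmark$, Lemma 18 for a single silent guard, and Lemma 19 with (S2) otherwise. The menus involved are finitely many, and each lowers the height.

For $\mathsf{all}$, let $\Theta$ have entries $y_1,\dots,y_m$. Then $\Delta\preceq\Theta$ holds exactly when $\Delta\Rightarrow_{(\tau,\dots,\tau)}(\Delta_j)_{j\le m}$ for some family with $\Delta_j\preceq y_j$. Necessity is an instance of (S2). Sufficiency holds because taking a silent guard of the process cannot decrease $V$, so that $V(t,\Delta)\le\sum_jV(t,\Delta_j)$.

For a single entry $y$, we claim that $\Delta\preceq y$ is equivalent to (S1) together with (S2) for the pure flows of $y$ that do not take a $\tau$-item at the root. Again only sufficiency needs proof, and we use induction on the depth of $t$. Take an optimal pure flow for $(t,\Phi y)$. If it takes a $\tau$-item $i$ at the root, then
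$$V(t,\Phi y)=W_i(\Phi y)\ge W_i(\Phi\Delta)\ge V(t,\Phi\Delta),$$
by the induction hypothesis or by (S1). Otherwise we use (S2) and Lemma 19.

The pure flows in this claim all lower the height. Each uses at most as many items as $y$ has nodes. An unused repetition of a shape can be deleted from the menu, since a matching flow for the smaller menu also matches for the larger one. So finitely many menus suffice.

**(3)** We adapt the reduction of [15]. It is undecidable whether some product of given $3\times3$ integer matrices $A_1,\dots,A_k$, with repetitions allowed, is zero [23]. Pad the matrices with zeros so that they act on two qubits. Choose a rational $\epsilon>0$ such that $E=1-\epsilon^2\sum_jA_j^\dagger A_j$ is positive definite.

Let $P$ start with a maximally mixed memory and repeat the following instrument. Outcome $j$ has Kraus operator $\epsilon A_j$ and is followed by a classical output on $c_j$. One further outcome, $\rho\mapsto\mathrm{tr}(E\rho)$, leads to $\mathbf 0$. Let $Q=\tau.\mathbf 0+\sum_j\tau.c_j!.Q$. Neither process diverges.

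For $s=c_{j_1}!\cdots c_{j_n}!$ and any $X$, we have $F_Q(s,X)=\mathbb C$. Since $E$ is positive definite, $F_P(s,X)=\mathbb C$ exactly when $A_{j_n}\cdots A_{j_1}\ne0$. By Theorem 9, $P\sqsubseteq_{\mathsf{sure}}Q$ holds if and only if no product is zero. ∎
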